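\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbf T}
\newcommand{\ro}{\overleftarrow\varnothing}
\newcommand{\px}{\overleftarrow x}
\newcommand{\PG}{\mathbf P_{\rm GW}}
\newcommand{\EG}{\mathbf E_{\rm GW}}
\newcommand{\Pw}{\mathbf P_{\rm w}}
\newcommand{\Ew}{\mathbf E_{\rm w}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{The cover time of biased walks on supercritical Galton--Watson trees:\\ all biases and the transition at $\lambda=1$}
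\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the time a $\lambda_n$-biased walk needs to cover the first $n$ generations of a supercritical Galton--Watson tree, in every regime where $\lambda_n$ is bounded away from $0$. For $\lambda_n\ge1$, the Gumbel law proved by Bai for fixed $\lambda>1$ holds if and only if $n(\lambda_n-1)\to\infty$. The passage to the simple random walk takes place in two windows. The limit law changes when $\lambda_n-1$ is of order $n^{-1}$. The logarithmic correction reaches its simple random walk value when $\lambda_n-1$ is of order $n^{-3/2}$, and there the centering is given by the Laplace transform of the area under a Brownian excursion.
\end{abstract}

\section{Introduction}
\subsection{The model}
Our notation follows Bai \cite{Bai}. Under $\PG$, let $\T$ be a Galton--Watson tree with root $\varnothing$ and offspring law $\mu$ of mean $m$. A vertex $x$ has generation $|x|$ and parent $\px$, and $\varnothing$ is given an extra parent $\ro$ in generation $-1$. We write $y\preceq x$ if $y$ lies on the path from $\varnothing$ to $x$. Let $\T_n$ be the part of $\T$ up to generation $n$, and $\T^x$ the subtree rooted at $x$. Generation $n$ has $Z_n$ vertices, of which $Z_n^x$ belong to $\T^x$. Throughout we assume
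\begin{equation}\tag{\bf H}
m>1,\qquad \sum_k k^2\mu_k<\infty .
\end{equation}
On the survival event $\mathcal S$, the limits $W=\lim Z_n/m^n\in(0,\infty)$ and $\omega_x=\lim Z^x_n/Z_n$ exist almost surely.

Given $\lambda>0$, put the resistance $\lambda^{|x|}$ on the edge $(\px,x)$. The $\lambda$-biased walk $(X_n(r))_{r\ge0}$ is the random walk on the network $\T_n$ with exponential holding times of mean one, started at $\ro$. Thus a step to the parent is $\lambda$ times as likely as a step to a given child. Its law given the tree is $\Pw$, and $T_n^{cov}$ is the first time it has visited all of $\T_n$. The bias $\lambda=\lambda_n$ may depend on $n$.

\paragraph{Conventions:}
\begin{enumerate}
\item We use the abbreviations
$$\eps=\log\lambda_n,\quad a_n=n\eps,\quad c=\sqrt{2\log m},\quad \sigma_k^2=\sum_{i=0}^k\lambda_n^i,\quad s_n=\sum_{i=0}^n\frac{Z_i}{\lambda_n^i}.$$
\item Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\mu$, on the sequence $(\lambda_n)$, and on the tree when it is fixed. Estimates are meant for large $n$. Auxiliary laws are denoted by $\PP$.
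\item The arrow $\Rightarrow$ means that the Prokhorov distance between the conditional laws given $\T$ tends to $0$. The words ``almost surely'' and ``in probability'' after it refer to $\PG(\cdot|\mathcal S)$.
\end{enumerate}

\subsection{Main results}
Attach independent standard Gaussian variables $g_x$ to the vertices $x\ne\ro$, and set
$$S_x=\sum_{y\preceq x}g_y,\qquad S_{\ro}=0,\qquad \xi=\sum_{x\ne\ro}\omega_xg_x .$$
The last series converges by Lemma \ref{trees}. For $0<\beta\le c$ let $v_\beta=\frac\beta2+\frac{\log m}\beta$, so that $v_\beta\ge v_c=c$. Let $\chi_\beta(z)=e^{-\beta z}$ for $\beta<c$, and $\chi_c(z)=ze^{-cz}$. Define
$$M_\beta=\lim_{k\to\infty}m\sum_{|x|=k}\chi_\beta\big(S_x+(k+1)v_\beta\big),\qquad \Xi_\beta=G+\log M_\beta+\beta\xi,$$
where $G$ is independent of everything else and $\PP(G\le s)=e^{-e^{-s}}$. So $M_\beta$ is the limit of the additive martingale for $\beta<c$, and of the derivative martingale for $\beta=c$. Finally, with $\mathbf e$ a standard Brownian excursion, put
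$$\cA(u)=e^{-u^2/24}\,\EE\exp\Big(u\int_0^1\mathbf e(s)\,ds\Big),\qquad \mathcal C_n=\frac{T_n^{cov}}{2s_n\sigma_n^2}-n\log m .$$

\begin{thm}\label{main}
Assume {\rm({\bf H})}. There are constants $\theta(a)\in(0,1]$, $a>0$, and $\theta_*\in(0,\infty)$, determined by $\mu$, such that the following hold.
\begin{enumerate}
\item[(1)] If $a_n\to\infty$, then $\mathcal C_n\Rightarrow G+\log W$ almost surely.
\item[(2)] If $a_n\to a\in(0,\infty)$, then, with $\beta=c\sqrt{a/(e^a-1)}$,
$$\mathcal C_n\Rightarrow\Xi_\beta+\log\theta(a)\quad\text{in probability.}$$
\item[(3)] If $a_n\to0$ and $\liminf\sqrt n\,a_n>-\infty$, then
$$\mathcal C_n+\log n-\log\cA\Big(\frac c2\,n^{3/2}\log\lambda_n\Big)\Rightarrow\Xi_c+\log\theta_*\quad\text{in probability.}$$
\item[(4)] If $\lambda_n\le1$ and $\lambda_n\to1$, then there are deterministic $y_n\sim c\sum_{i=0}^n\lambda_n^{i/2}$ such that
$$c\Big(\sqrt{T_n^{cov}/s_n}-y_n\Big)\Rightarrow\Xi_c\quad\text{in probability.}$$
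\item[(5)] If $\lambda_n\to\lambda_\infty\in(0,1)$, then $T_n^{cov}/(2s_n)\Rightarrow\Theta$ almost surely. The variable $\Theta$ is finite, and its law depends only on $(\T,\lambda_\infty)$ and has unbounded support.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item Every sequence with $\inf\lambda_n>0$ has a subsequence in one of the five cases. The theorem of \cite{Bai}, in the form of Proposition 4.2 there, is case (1) for a constant sequence.
\item The excursion area has a density asymptotic to $72\sqrt{6/\pi}\,x^2e^{-6x^2}$ as $x\to\infty$ \cite[Theorem 1.1]{JL}. Hence $\cA$ is positive and continuous, and
\begin{equation}\label{airy}
\cA(u)\sim u^2/2\qquad(u\to+\infty).
\end{equation}
For $\lambda_n=1+n^{-\gamma}$, the sequence $\mathcal C_n+\varkappa\log n$ is therefore tight, where $\varkappa=0$ for $\gamma\le1$, $\varkappa=2(\gamma-1)$ for $1\le\gamma\le\frac32$, and $\varkappa=1$ for $\gamma\ge\frac32$. This accounts for the term that is lost when one lets $\lambda\to1$ formally, as in \cite[Remark 3.5]{Bai}.
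\item Among sequences $\lambda_n\ge1$, the conclusion of (1) holds \emph{only if} $a_n\to\infty$. Indeed, in case (3) we have $\mathcal C_n\to-\infty$. In case (2), $\EE[M_\beta|\T]\le W$ by Fatou's lemma and $M_\beta$ is not constant given $\T$. By Jensen's inequality the limit then has a smaller mean than $G+\log W$.
\item Two points are left open. We do not prove almost sure convergence in (2)--(4). When $n^{3/2}(1-\lambda_n)\to\infty$ in (4), the centering $y_n$ is a quantile of the recursion \eqref{rec}, and we compute it only to first order.
\end{enumerate}
\end{rmk}

\subsection{Related works}
For the simple random walk on the binary tree, the leading order of the cover time is due to Aldous \cite{Aldous}. Bramson and Zeitouni \cite{BZ} proved tightness around the median by means of a recursion. The centering was found in \cite{DZ,BRZ}. The limit law, including a Gaussian term like our $\xi$, was obtained by Cortines, Louidor and Saglietti \cite{CLS} and by Dembo, Rosen and Zeitouni \cite{DRZ}. It corresponds to case (3) with $\mu_2=1$ and $\lambda_n=1$.

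Bai \cite{Bai} treated fixed $\lambda>1$ under ({\bf H}). Croydon \cite{Croydon} treated fixed $\lambda<1$ on the binary tree, described the limit by a jump process on a Cantor set, and suggested that an extension to random trees should hold. Case (5) gives the convergence for such trees. To our knowledge, the transition between these regimes has not been studied before.

There are related transitions for the maximum of variable speed branching Brownian motion. Case (2) is analogous to the weak correlation regime of Bovier and Hartung \cite{BH1} and to the branching Ornstein--Uhlenbeck process of \cite{BBCM}. Interpolating logarithmic corrections were found in \cite{BH2,ABGH}. Case (4) contains the analogue of the decreasing variances of Maillard and Zeitouni \cite{MZ}. We do not use these results.

\subsection{Proof outline}
\begin{defn}
Let $\pi(x)$ be the sum of the conductances at $x$ in $\T_n$, so that $\pi(\T_n)=2s_n$. The local times and their inverses are
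$$\ell^x(r)=\frac1{\pi(x)}\int_0^r\mathbf 1_{\{X_n(s)=x\}}ds,\qquad \tau^x(t)=\inf\{r:\ell^x(r)>t\}.$$
Put $\tau=\tau^{\ro}$, $L^x(t)=\ell^x(\tau(t))$ and $Y^x(t)=\sqrt{2L^x(t)}$. The excursion time is
$$t_n^{cov}=\inf\{t:L^x(t)>0\text{ for all }x\in\T_n\}.$$
\end{defn}
We have
\begin{equation}\label{Tt}
\tau(t_n^{cov}-)\le T_n^{cov}\le\tau(t_n^{cov}),\qquad \tau(t)=\sum_{x\in\T_n}\pi(x)L^x(t).
\end{equation}
As in \cite{Bai,CLS,DRZ}, we first study $t_n^{cov}$. In case (1) a covariance bound suffices. In cases (2)--(4), the probability of not covering, averaged over the tree, solves a recursion of KPP type. We show that its solution approaches a travelling wave, by a different method in each case.
\begin{itemize}
\item In case (2) we use a Feynman--Kac formula, following Bramson \cite{Bramson}.
\item In case (3) we compare with a linear problem killed at a moving barrier, in the spirit of \cite{HNRR}. The bias bends the barrier into a parabola, and this produces $\cA$.
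\item In case (4) we use the steepness order of Kolmogorov, Petrovsky and Piskunov \cite{KPP}; see \cite{Bachmann} for branching random walks. Both the drift of the local times and a bias $\lambda\le1$ make the solution steeper.
\end{itemize}
The martingale argument of Lalley and Sellke \cite{LS} and a variance bound then remove the average over the tree.

Section \ref{prelim} collects the tools. Section \ref{exc} treats $t_n^{cov}$. Section \ref{real} returns to real time and proves Theorem \ref{main}.

\section{Preliminaries}\label{prelim}
\subsection{The trees}
For $0\le|x|\le n$, let $\omega^n_x=\pi(\T^x\cap\T_n)/(2s_n)$.
\begin{lem}\label{trees}
For almost every surviving tree, uniformly in $0\le k\le n$ and $\lambda>0$,
$$Z_k\asymp m^k,\qquad\sum_{|x|=k}(Z_n^x)^2\lesssim m^{2n-k},\qquad\sum_{|x|=k}(\omega_x^n)^2\lesssim m^{-k}.$$
If $\limsup\lambda_n\le1$, then $\omega_x^n\to\omega_x$ for every $x$.
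\end{lem}
\begin{proof}
The first bound holds since $0<W<\infty$. Let $V_x=\sup_l(m^{-l}Z^x_{|x|+l})^2$. Given $\T_k$, the $V_x$ with $|x|=k$ are independent copies of $V=V_\varnothing$, and $\EG V<\infty$ by Doob's inequality. Therefore
$$\sum_km^k\PG(V>m^k)<\infty,\qquad\sum_km^{-k}\EG[V^2;V\le m^k]<\infty.$$
Truncation at $m^k$, Chebyshev's inequality and the Borel--Cantelli lemma give $\sum_{|x|=k}V_x\lesssim m^k$. The second bound follows. Next,
$$\omega_x^n=\frac1{s_n}\Big(\sum_{l=|x|}^nZ_l^x\lambda^{-l}-\tfrac12\lambda^{-|x|}\Big)\lesssim m^{-|x|}\sqrt{V_x},$$
which gives the third bound. The same formula gives the convergence, since $Z_l\lambda_n^{-l}/s_n\to0$ for each fixed $l$.
\end{proof}
A fixed tree will always be assumed to satisfy this lemma.

\subsection{The local times}
Let $Y$ be the Bessel process of dimension $0$, that is, $dY=dB-ds/(2Y)$ with absorption at $0$. Write $\PP_y$ for its law from $y$. We recall that
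\begin{equation}\label{laplace}
\EE_y\,e^{-\eta Y_r^2/2}=\exp\Big(-\frac{y^2}2\,\frac{\eta}{1+r\eta}\Big),\qquad\PP_y(Y_r=0)=e^{-y^2/(2r)}.
\end{equation}
So $Y_r^2/2$ is a Poisson sum of exponential variables, and its law is continuous in total variation in $y,r>0$. The Chernoff bound gives
\begin{equation}\label{chernoff}
\PP_y(Y_r\le y-z)\le e^{-z^2/(2r)},\qquad z\ge0.
\end{equation}
By Girsanov's theorem, on paths that stay positive on $[0,r]$, the density of $\PP_y$ with respect to Brownian motion is
\begin{equation}\label{girsanov}
\Big(\frac y{Y_r}\Big)^{1/2}\exp\Big(-\frac38\int_0^r\frac{ds}{Y_s^2}\Big).
\end{equation}
In particular $Y_r-y\to\mathcal N(0,1)$ in total variation as $y\to\infty$ and $r\to1$.

The following Ray--Knight description is standard; compare \cite[Lemma 2.3]{Bai}.
\begin{lem}\label{local}
There are independent compound Poisson processes $\Gamma_x$, $x\in\T_n\setminus\{\ro\}$, with jump rate $\lambda^{-|x|}$ and exponential jumps of mean $\lambda^{|x|}$, such that $\ell^x(r)=\Gamma_x(\ell^{\px}(r))$ whenever $X_n(r)\notin\T^x$.
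\end{lem}
\begin{proof}
Build the walk from independent Poisson clocks on the oriented edges. Each clock has rate equal to the conductance and runs in the local time of its initial vertex. The clock of $(\px,x)$ gives the jump times of $\Gamma_x$, and the gaps of the clock of $(x,\px)$ give the jump sizes.
\end{proof}
Thus $(Y^x(t))_x$ is a tree-indexed Markov chain started from $\sqrt{2t}$. Across an edge of resistance $r$ it moves like $Y$ run for time $r$. Note also that the clocks in $\T_k$ produce the walk on $\T_k$, which visits the vertices of $\T_k$ in the same order and with the same local times as the walk on $\T_n$.

\subsection{The branching random walk}
Let $\Psi(w)=1-\sum_k\mu_k(1-w)^k$. This function is concave and strictly increasing on $[0,1]$, and $0\le mw-\Psi(w)\lesssim w^2$ by ({\bf H}). Let $\cG$ be convolution with $\mathcal N(0,1)$. In this subsection, expectations are over both $(g_x)$ and the unconditioned tree. Set
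$$\phi_\beta(z)=1-\EE\exp(-e^{-\beta z}M_\beta).$$
The branching random walk $c(S_x-S_\varnothing+c|x|)$ is non-lattice and in the boundary case, and ({\bf H}) implies the moment conditions of \cite{Aidekon}. We use the following known facts.
\begin{itemize}
\item Almost surely $\min_{|x|=k}(S_x+ck)\to\infty$, and $M_\beta$ exists, is finite, and is positive exactly on $\mathcal S$ \cite{Biggins,BK}. Hence $\phi_\beta$ is continuous and decreases strictly from $\PG(\mathcal S)$ to $0$.
\item By A\"id\'ekon's theorem \cite[Theorem 1.1]{Aidekon}, there are constants $d_k$ such that
\begin{equation}\label{aidekon}
\PP\Big(\min_{|x|=k}S_x\le-z-d_k\Big)\to\phi_c(z),\qquad z\in\mathbb R.
\end{equation}
\item We have $\phi_\beta(z)\lesssim(1+z_+)e^{-\beta z}$. This follows from $\EE M_\beta=1$ if $\beta<c$, and from \cite[Proposition 1.3]{Aidekon} if $\beta=c$.
\item We have $M_\beta=\sum_{|x|=k}e^{-\beta(S_{\px}+kv_\beta)}M_\beta^{(x)}$, where the $M_\beta^{(x)}$ are independent copies of $M_\beta$. Consequently $\cG\Psi(\phi_\beta)=\phi_\beta(\cdot-v_\beta)$ and
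\begin{equation}\label{mult}
\EE\big[\exp(-e^{-\beta z}M_\beta)\,\big|\,\T_k,(S_x)_{|x|<k}\big]=\prod_{|x|=k}\big(1-\phi_\beta(z+S_{\px}+kv_\beta)\big).
\end{equation}
\end{itemize}

\subsection{Brownian bridges above a parabola}
Let $B$ be a Brownian bridge from $0$ to $0$ of length $r\ge\frac12$. For real $x,y\ge0$ let $I(s)=x+(y-x)s/r$ and
$$\Pi(\psi)=\Pi_{x,y}(\psi)=\PP(B+I+\psi>0\text{ on }[0,r]).$$
Fix $K>0$, and put $\gamma_\kappa(s)=\kappa s(r-s)/2$ and $h(s)=K\log(2+s\wedge(r-s))$.

\begin{lem}\label{ballot}
\begin{enumerate}
\item[(1)] For $\kappa\ge0$, we have $\Pi(\gamma_\kappa+h)\lesssim(1+x)(1+y)(1+\kappa^2r^3)/r$.
\item[(2)] For each $\delta>0$ there is $A=A(\delta,K)$ such that, if $r\to\infty$, $\kappa r\to0$ and $\kappa r^{3/2}\ge-K$, then locally uniformly in $x,y\ge A$,
$$\limsup\Big|\frac{r\,\Pi(\gamma_\kappa\pm h)}{2xy\,\cA(\kappa r^{3/2})}-1\Big|\le\delta .$$
\end{enumerate}
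\end{lem}
\begin{proof}
A Brownian bridge conditioned to stay above a continuous curve is positively associated, and it increases stochastically with the curve and with its endpoints. These are the FKG and Holley inequalities \cite{KR}, applied on finite grids and passed to the limit. For $x,y>0$, let $\hat B$ be $B$ conditioned on $B+I>0$, and let $\mathbf e_r$ be an excursion of length $r$. Then, in the stochastic order,
\begin{equation}\label{order}
B\le\hat B\le\mathbf e_r,\qquad \mathbf e_r-I\le\hat B.
\end{equation}
If $\psi(0)=\psi(r)=0$ and $-\psi''=k$, the Cameron--Martin formula gives
\begin{equation}\label{CM}
\Pi(\psi)=\Pi(0)\,\frac{\EE e^{\int k\hat B}}{\EE e^{\int kB}},\qquad\Pi(0)=1-e^{-2xy/r}.
\end{equation}
As $\int B$ has variance $r^3/12$, we obtain
\begin{equation}\label{parabola}
\Pi(\gamma_\kappa)=\Pi(0)\,\cA(\kappa r^{3/2})\,e^{O(|\kappa|r(x+y))},
\end{equation}
where the last factor is at most $1$ if $\kappa\ge0$.

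Next we show that
\begin{equation}\label{repulsion}
\inf_{r\ge1/2,\ x,y\ge A}\frac{\Pi(-h)}{\Pi(h)}\to1\qquad(A\to\infty).
\end{equation}
Take $k(s)=(1+s\wedge(r-s))^{-7/4}$, and let $\psi$ be as in \eqref{CM}. It is symmetric, and $\psi(s)\ge\int_0^su(1+u)^{-7/4}du$ for $s\le r/2$. So for each $\eta\in(0,1)$ there is $A'$, independent of $r$, with $h\le A'+\eta\psi$. Both $B(s)$ and $\mathbf e_r(s)$ have Gaussian tails on the scale $\sqrt{s\wedge(r-s)}$, whose integral against $k$ is bounded. Hence $\int kB$ and $\int k\mathbf e_r$ have Gaussian tails uniformly in $r$. By \eqref{order} and \eqref{CM}, $\Pi(\pm\eta\psi)=(1+O(\eta))\Pi(0)$. Therefore, for $x,y>A'$,
$$\frac{\Pi_{x,y}(-h)}{\Pi_{x,y}(h)}\ge\frac{\Pi_{x-A',y-A'}(-\eta\psi)}{\Pi_{x+A',y+A'}(\eta\psi)}\ge(1-O(\eta))\frac{(x-A')(y-A')}{(x+A')(y+A')},$$
which proves \eqref{repulsion}.

Let $E_\pm=\{B+I\pm h>0\}$. If $\kappa\ge0$, positive association gives
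$$\frac{\Pi(\gamma_\kappa-h)}{\Pi(\gamma_\kappa+h)}=\frac{\EE[e^{\kappa\int B}\mathbf 1_{E_-}|E_+]}{\EE[e^{\kappa\int B}|E_+]}\ge\frac{\Pi(-h)}{\Pi(h)}.$$
With \eqref{parabola} and \eqref{repulsion}, this proves (2) for $\kappa\ge0$. It also proves (1), after increasing $x,y$ by a constant and using \eqref{airy}. If $\kappa<0$ in (2), then
$$\Pi(\gamma_\kappa+h)-\Pi(\gamma_\kappa-h)\le\EE[e^{\kappa\int B};E_+\setminus E_-]\le e^{|\kappa|\int(I+h)}\big(\Pi(h)-\Pi(-h)\big).$$
The exponent is $O(r^{-1/2}\log r)$, and $\cA$ is bounded below on $[-K,0]$. So \eqref{parabola} and \eqref{repulsion} again give (2).
\end{proof}

\section{Excursion time}\label{exc}
\subsection{The Gumbel regime}
\begin{prop}\label{gumbel}
If $a_n\to\infty$, then $t_n^{cov}/\sigma_n^2-n\log m\Rightarrow G+\log W$ almost surely.
\end{prop}
\begin{proof}
Fix the tree and $s\in\mathbb R$. Let $\Lambda=n\log m+s$ and $t=\sigma_n^2\Lambda$, and let $I_x$ be the indicator of $\{L^x(t)=0\}$. Put $\alpha_k=\sigma_k^2/\sigma_n^2$. Then
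\begin{equation}\label{alpha}
\alpha_k\le\lambda^{-(n-k)},\qquad\alpha_k=\lambda^{-\frac{n-k}2}\frac{\sinh((k+1)\eps/2)}{\sinh((n+1)\eps/2)}\le\lambda^{-\frac{n-k}2}\,\frac{k+1}{n+1}.
\end{equation}
The generations before $n$ can be ignored, because $\sum_{|x|<n}\Ew I_x\lesssim m^ne^{-\lambda\Lambda}\lesssim e^{-\eps\Lambda}\to0$.

The $I_x$ are decreasing functions of the processes in Lemma \ref{local}, so they are associated by Harris' inequality. We argue as in Newman \cite{Newman}. For any set of vertices $y$, the difference $\sum_yI_y-\max_yI_y$ is increasing in the $I_y$. Hence $0\le{\rm Cov}(I_x,\max_yI_y)\le\sum_y{\rm Cov}(I_x,I_y)$. Adding the vertices of generation $n$ one at a time, we get
$$0\le\Pw(I_x=0\text{ for all }|x|=n)-(1-e^{-\Lambda})^{Z_n}\le\sum_{|x|=|y|=n,\ x\ne y}{\rm Cov}(I_x,I_y).$$
Since $(1-e^{-\Lambda})^{Z_n}\to\exp(-We^{-s})$, it remains to show that the sum vanishes.

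If the last common ancestor of $x,y$ is in generation $k$, then \eqref{laplace} gives $\Ew I_xI_y=e^{-2\Lambda/(1+\alpha_k)}$. By Lemma \ref{trees}, the sum is at most a constant times
$$\sum_{k=0}^{n-1}m^{-k}\big(e^{2\Lambda\alpha_k/(1+\alpha_k)}-1\big).$$
For $k\le n/2$ the exponent is $O((k+1)e^{-a_n/4})$ by \eqref{alpha}, so these terms have sum $o(1)$. For $j=n-k<n/2$, the term is $O(m^je^{-\Lambda\tanh(j\eps/2)})$, which tends to $0$ for fixed $j\ge1$. By concavity, $\tanh(j\eps/2)\ge\frac{2j}n\tanh(a_n/4)$, so this term is also $O(m^{-j/2})$. Dominated convergence finishes the proof.
\end{proof}

\subsection{The recursion}
Consider $\T_{j-1}$, which has $j$ levels of edges. Rescale its resistances so that the last level has resistance $1$. The resistance between $\ro$ and the last generation is then
$$\rho_j=\sum_{l=0}^{j-1}\lambda^{-l}.$$
Run the Markov chain $(Y^x)$ on this network from the value $y$ at $\ro$. Let $w_j(y)$ be the probability, averaged under $\PG$, that it vanishes at some vertex, and set $w_j=1$ on $(-\infty,0]$. This function is nonincreasing in $y$ and jointly continuous in $(y,\lambda)$. Let $u_0=\mathbf 1_{(-\infty,0]}$. For $j\ge1$, let $u_j=\Psi(w_j)$ on $(0,\infty)$ and $u_j=1$ elsewhere. The branching property and a union bound give, for $y\ge0$,
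\begin{equation}\label{rec}
w_{j+1}(y)=\EE_y\,u_j(Y_{\lambda^{-j}}),\qquad w_j(y)\le m^{j-1}e^{-y^2/(2\rho_j)}.
\end{equation}
More precisely, the inequality follows by induction from $u_j\le mw_j$.

For the rest of this section $\lambda_n\to1$. Given a sequence $y_n\to\infty$, define
$$U_k^n(z)=w_{n+1-k}\big(\lambda_n^{-n/2}(y_n+z)\big).$$
By scaling, for $|x|=k$ this is the averaged probability that $\T^x\cap\T_n$ is not covered, given $Y^{\px}=y_n+z$. We call $(y_n)$ a \emph{$\beta$-centering} if $U_0^n\to\phi_\beta$ pointwise.

\begin{lem}\label{limits}
Every subsequence has a further subsequence along which $U^n_k\to U_k$ pointwise for all $k$. Any such limit satisfies $U_k=\cG\Psi(U_{k+1})$. Moreover:
\begin{enumerate}
\item[(1)] if $U_0=\phi_\beta$, then $U_k=\phi_\beta(\cdot+kv_\beta)$ for all $k$;
\item[(2)] if $U_k(z-kv_\beta)/\chi_\beta(z)\to1$ as $z\to\infty$, uniformly in $k$, then $U_0=\phi_\beta$.
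\end{enumerate}
\end{lem}
\begin{proof}
The limits exist by Helly's theorem. The equation follows from \eqref{rec} and the total variation convergence noted after \eqref{girsanov}. Claim (1) holds because $\Psi$ is injective and $\cG$ is injective on bounded continuous functions. For (2), iterate the equation:
$$1-U_0(z)=\EE\prod_{|x|=k}\big(1-\Psi(U_{k+1}(z+S_x))\big).$$
Since $\min_{|x|=k}(S_x+kv_\beta)\to\infty$ and $\Psi(w)\sim mw$ at $0$, the product tends to $\exp(-e^{-\beta z}M_\beta)$ almost surely.
\end{proof}

\begin{prop}\label{quenched}
Let $(y_n)$ be a $\beta$-centering and $t_n=y_n^2/2$. For every $k$, in probability,
$$\Big(\beta\big(\sqrt{2t_n^{cov}}-y_n\big),\ (Y^x(t_n)-y_n)_{|x|<k}\Big)\Rightarrow\Big(G+\log M_\beta,\ (S_x)_{|x|<k}\Big).$$
\end{prop}
\begin{proof}
Fix $z$, and put $t=(y_n+z)^2/2$ and $S^n_x=Y^x(t)-y_n-z$. For fixed $x$, the increment $L^x(t)-L^x(t_n)$ has mean $t-t_n$ and variance $O(y_n)$. Hence $S_x^n-(Y^x(t_n)-y_n)\to0$ in $\Pw$-probability. Let $\Phi\in[0,1]$ be a continuous function of the coordinates $|x|<k$, which may depend on $\T_k$. It suffices to prove that, in $L^2(\PG)$,
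$$Q_n:=\Ew[\Phi(S^n);\,t_n^{cov}\le t]\longrightarrow Q:=\EE[\Phi(S)\exp(-e^{-\beta z}M_\beta)\,|\,\T].$$

Fix $l\ge k$. For $|x|=l$, let $q_x(s)$ be the $\Pw$-probability that $\T^x\cap\T_n$ is not covered, given $S^n_{\px}=s$. Then
$$Q_n=\Ew\Big[\Phi(S^n)\prod_{|x|=l}\big(1-q_x(S^n_{\px})\big)\Big].$$
Given $\T_l$, the functions $q_x$ are independent and nonincreasing, with mean $U_l^n(z+\cdot)$. Also $(S_x^n)_{|x|<l}\to(S_x)_{|x|<l}$ in total variation. So Lemma \ref{limits}(1) and \eqref{mult} give $\EG[Q_n|\T_l]\to\EG[Q|\T_l]$.

Deleting the factor of $x$ changes $Q_n$ by at most $\Ew q_x(S^n_{\px})$. We bound the square of this quantity using two independent walks and $q_x(s)q_x(s')\le q_x(s\vee s')$. Let $S',S''$ be independent $\mathcal N(0,l)$ variables. The Efron--Stein inequality gives, for any fixed $\eta\in(0,1)$,
\begin{align*}
\limsup_n\EG{\rm Var}(Q_n|\T_l)&\le m^l\,\EE\phi_\beta(z+lv_\beta+S'\vee S'')\\
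&\lesssim m^l\,\EE e^{-\eta\beta(lv_\beta+(S'+S'')/2)}=e^{l((1-\eta)\log m-\eta\beta^2/2+\eta^2\beta^2/4)}.
\end{align*}
For $\eta$ close to $1$, this tends to $0$ as $l\to\infty$. Since $\EG[Q|\T_l]\to Q$, the claim follows.
\end{proof}

It remains to find a $\beta$-centering in each of the cases (2)--(4).

\subsection{The first window}
\begin{prop}\label{first}
Let $a_n\to a\in(0,\infty)$ and $\beta=c\sqrt{a/(e^a-1)}$. There is $\theta(a)\in(0,1]$ such that $y_n^2=2\sigma_n^2(n\log m+\log\theta(a))$ defines a $\beta$-centering.
\end{prop}
\begin{proof}
Fix $k$ and let $i=n+1-k$. Let $y$ depend on $n$ in such a way that $\Lambda=y^2/(2\rho_i)$ satisfies $\Lambda-(i-1)\log m\to x\ge0$. Put $f_j=u_j/(mw_j)$. Then $\Psi(1)/m\le f_j\le1$ and $1-f_j\lesssim w_j$. Write $Y_{(j)}=Y_{\rho_i-\rho_j}$ and $\hat\EE=\EE_y[\,\cdot\,|Y_{\rho_i}=0]$. Iterating \eqref{rec} gives
\begin{equation}\label{FK}
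w_i(y)=m^{i-1}e^{-\Lambda}\,\hat\EE\prod_{j=1}^{i-1}f_j(Y_{(j)}).
\end{equation}
With $\alpha=\rho_j/\rho_i$ and $\eta>0$, the Markov property and \eqref{laplace} give
\begin{equation}\label{condlaplace}
\hat\EE\,e^{-\eta Y_{(j)}^2/(2\rho_j)}=e^\Lambda\,\EE_y\,e^{-(1+\eta)Y_{(j)}^2/(2\rho_j)}=\exp\Big(-\frac{\Lambda\eta\alpha}{1+\eta(1-\alpha)}\Big).
\end{equation}
In terms of $u=j/i$, we have $\alpha=(1-e^{-i\eps u})/(1-e^{-i\eps})$, which is uniformly strictly concave because $i\eps\to a>0$. So there are $\delta,\eta\in(0,1)$, depending only on $a$, such that
$$\frac\alpha{1+\eta(1-\alpha)}\ge\alpha-\eta\alpha(1-\alpha)\ge u+\delta u(1-u).$$
Use $1-f_j\lesssim w_j^\eta$, the bound in \eqref{rec}, and \eqref{condlaplace}. For some $\delta'>0$ we get
\begin{equation}\label{FKbound}
\hat\EE[1-f_j(Y_{(j)})]\lesssim e^{-\delta'(j\wedge(i-j))-\eta xj/i}.
\end{equation}
Hence dropping the factors $j>J$ changes the expectation in \eqref{FK} by $O(e^{-\delta'J}+e^{-\eta x/2})$.

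The expectation of the remaining product is
$$\hat\EE\big[m^{-J}e^{Y_{(J)}^2/(2\rho_J)}u_J(Y_{(J)})\big].$$
The function inside is bounded by $1$ and converges pointwise as $\lambda\to1$. By \eqref{condlaplace}, $Y_{(J)}$ has the law of $Y_{\rho_J(1-\alpha)}$ started from $\sqrt{2\Lambda\rho_J\alpha}$. These two parameters tend to $J$ and $cJ\sqrt{a/(1-e^{-a})}$. So the expectation has a limit $\theta_J(a)$, which does not depend on $k$ or $x$. It decreases in $J$ to some $\theta(a)\le1$. Since $-\log f_j\lesssim1-f_j$, Jensen's inequality and \eqref{FKbound} give $\theta(a)>0$. We have shown that
$$\limsup_n|e^xw_i(y)-\theta(a)|\lesssim e^{-\eta x/2},$$
uniformly in $k$.

Now take $y=\lambda^{-n/2}(y_n+z-kv_\beta)$. Since $y_n/\sigma_n^2\to\beta$,
$$\Lambda=\frac{(y_n+z-kv_\beta)^2}{2(\sigma_n^2-\sigma_{k-1}^2)}=(i-1)\log m+\log\theta(a)+\beta z+o(1).$$
So Lemma \ref{limits}(2) applies to every subsequential limit.
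\end{proof}

\subsection{The second window}
Assume that $a_n\to0$ and $\liminf\sqrt n\,a_n>-\infty$. Put $N=n+1$ and $\kappa=c\eps/2$. In this subsection $x,y$ are positive real numbers, and all indices are at most $N$. Extend $\rho_j$ to real $j$ by $\rho_j=(1-\lambda^{-j})/(1-\lambda^{-1})$, or $\rho_j=j$ if $\lambda=1$. For $j\ge1$ we have $\rho_j=j(1+O(|\eps|j))$ and, by \eqref{airy},
\begin{equation}\label{p}
p_j:=\frac{\cA(\kappa j^{3/2})}j\asymp\frac{1+\eps^2j^3}j.
\end{equation}
Also by \eqref{airy}, $\cA(u(1+o(1)))\sim\cA(u)$ uniformly for $u$ bounded below.

For real $j\ge J_0$, define a barrier $b_j$ and a weight $H_j$ by
$$b_j^2=2\rho_j(j\log m+\log p_j),\qquad H_j(y)=p_jm^je^{-(b_j+y)^2/(2\rho_j)}=e^{-b_jy/\rho_j-y^2/(2\rho_j)}.$$
The integer $J_0$ is fixed so large that $\rho_j\ge8$ and $0.9c\le b_j/\rho_j\le1.1c$ for $j\ge J_0$. Put $b_0=0$, and regard $b_j$ as a function $b$ of $\rho_j$.

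\begin{lem}\label{chord}
Let $j<i$ be integers in $\{0\}\cup[J_0,N]$, and $r=\rho_i-\rho_j$. At any point $\rho_i-s$ of $[\rho_j,\rho_i]$ where $b$ is defined, the chord of $b$ over this interval exceeds $b$ by
$$(1+o(1))\,\kappa s(r-s)/2+O\big(\log(2+s\wedge(r-s))\big),$$
uniformly in $i,j,s$.
\end{lem}
\begin{proof}
Define $F$ by $F(\rho_l)=c\sqrt{l\rho_l}$. For $\lambda\ne1$ and $u=1-\lambda^{-1}$,
$$F(\rho)=c\sqrt{u/\eps}\;u^{-1}F_0(u\rho),\qquad F_0(z)=z\sqrt{-z^{-1}\log(1-z)}=z+\frac{z^2}4+\cdots.$$
Hence $F'=c+o(1)$ and $F''=(1+o(1))\kappa$ on $[0,\rho_N]$. This is also true for $\lambda=1$. Since $\eps^2l^2\lesssim p_l\lesssim1$, the product $|\eps|l\log p_l$ is bounded. Expanding the square root therefore gives
$$b_l=F(\rho_l)+c^{-1}\log p_l+O(1).$$
The function $F$ contributes the parabola. By \eqref{p}, $|\log p_l-\log p_{l'}|\lesssim\log(2+|l-l'|)$, where we set $p_0=1$. As $t^{-1}\log(2+t)$ decreases, $\log p$ differs from its chord by the stated error term.
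\end{proof}

For integers $J_0\le j<i$, start $Y$ from $b_i+x$ and kill it when $Y_s=b(\rho_i-s)$. Let $\cK_{ij}(x,y)$ be $m^{i-j}$ times its density at $b_j+y$ at time $r=\rho_i-\rho_j$. We view $\cK_{ij}$ as an integral operator, with $\cK_{ii}$ the identity, so that $\cK_{ij}\cK_{jl}=\cK_{il}$. Put
$$d=j\wedge(i-j),\qquad V=\frac{\rho_jr}{\rho_i}\asymp d,\qquad D=\frac{\rho_j}{\rho_i}b_i-b_j,\qquad\Delta=y-\frac{\rho_j}{\rho_i}x-D.$$
Above the barrier, the integral in \eqref{girsanov} is $O(1/j)$. Completing the square in the Gaussian density gives
\begin{equation}\label{kernel}
\cK_{ij}(x,y)=\frac{H_i(x)}{H_j(y)}\,\frac{p_j}{p_i}\,\Big(\frac{b_i+x}{2\pi r(b_j+y)}\Big)^{1/2}e^{-\Delta^2/(2V)+O(1/j)}\;\Pi_{x,y}(\psi),
\end{equation}
where $\psi$ is the difference described in Lemma \ref{chord}. That lemma, applied to the chord over $[0,\rho_i]$, also gives
\begin{equation}\label{D}
D=(1+o(1))\kappa\rho_jr/2+O(\log(2+d)).
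\end{equation}
In particular $D$ is bounded when $d$ is bounded.

\begin{lem}\label{kernelbound}
Uniformly in $J_0\le j<i\le N$ and $x,y>0$,
$$\cK_{ij}(x,y)\lesssim d^{-3/2}(1+x)(1+x/i)^{1/2}(1+y)^3e^{-\Delta^2/(4V)}\frac{H_i(x)}{H_j(y)}.$$
\end{lem}
\begin{proof}
The square root in \eqref{kernel} is $O(d^{-1/2}(1+x/i)^{1/2})$. By Lemmas \ref{chord} and \ref{ballot}(1), $\Pi_{x,y}(\psi)\lesssim(1+x)(1+y)p_{i-j}$. By \eqref{p}, $p_jp_{i-j}/p_i\lesssim(1+\eps^2d^3)/d$. If $\eps\le0$, then $\eps^2d^3\lesssim1$. If $\eps>0$, then \eqref{D} and $D\le y+|\Delta|$ give $\eps d^{3/2}\lesssim1+y+|\Delta|/\sqrt V$. In both cases $(1+\eps^2d^3)e^{-\Delta^2/(4V)}\lesssim(1+y)^2$.
\end{proof}

\begin{prop}\label{second}
There is $\theta_*\in(0,\infty)$, depending only on $\mu$, and a $c$-centering with
$$\frac{y_n^2}{2\sigma_n^2}=n\log m+\log p_n+\log\theta_*+o(1).$$
\end{prop}
\begin{proof}
\emph{Step 1: an expansion.} Let $\bar w_j(y)=w_j(b_j+y)$ and $q_j=\bar w_j-\Psi(\bar w_j)/m$, so that $0\le q_j\lesssim\bar w_j^2$. Split the expectation in \eqref{rec} according to whether $Y$ hits the barrier. This gives
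$$\bar w_{j+1}=\cK_{j+1,j}(\bar w_j-q_j)+e_{j+1},$$
where $e_{j+1}\ge0$ is at most the hitting probability. The step lasts for a time at most $2$, the barrier moves by $O(1)$ during it, and the drift of $Y$ is bounded above the barrier. Hence
$$e_j(y)\lesssim e^{-y^2/8}\lesssim H_j(y)e^{-cy/2}.$$
For $J_0\le J\le i$, iteration gives
\begin{equation}\label{duhamel}
\bar w_i=\cK_{iJ}\bar w_J+\sum_{j=J+1}^i\cK_{ij}e_j-\sum_{j=J}^{i-1}\cK_{ij}q_j.
\end{equation}

\emph{Step 2: an upper bound.} Take $J=J_0$ in \eqref{duhamel}, drop the last sum, and apply Lemma \ref{kernelbound}. In the first term, $\bar w_{J_0}\le H_{J_0}/p_{J_0}$ by \eqref{rec}, and $V,D$ are bounded, so $\int_0^\infty(1+y)^3e^{-\Delta^2/(4V)}dy\lesssim(1+x/i)^3$. In the second term, $\sum_jd^{-3/2}\lesssim1$. Thus, for all $i\ge J_0$,
\begin{equation}\label{apriori}
\bar w_i(x)+\cK_{iJ_0}\bar w_{J_0}(x)\lesssim(1+x)(1+x/i)^4H_i(x).
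\end{equation}
It follows that $q_j(y)\lesssim H_j(y)e^{-cy/2}$ as well.

\emph{Step 3: the tail.} Fix $k$ and $J$, let $i=N-k$, and let $n\to\infty$. All estimates are locally uniform in $x\ge1$, and their constants do not depend on $k$. Note that $H_i(x)\to e^{-cx}$.

By Lemma \ref{kernelbound}, the terms with $i-j\ge J$ in the two sums of \eqref{duhamel} contribute $O(J^{-1/2})xe^{-cx}$. For $1\le i-j<J$, we have $V,D=O_J(1)$ and $\rho_j/\rho_i\to1$, so
$$\int_0^\infty(1+y)^3e^{-cy/2-\Delta^2/(4V)}dy=O_J(e^{-cx/8}).$$
The term $j=i$ is $O(e^{-3cx/2})$. Therefore
\begin{equation}\label{error}
\limsup_n\frac{|\bar w_i(x)-\cK_{iJ}\bar w_J(x)|}{xe^{-cx}}\le O(J^{-1/2})+O_J(e^{-cx/8}).
\end{equation}

For the main term, define, with all quantities evaluated at $\lambda=1$,
$$\Upsilon_J(y)=\frac{2y}J\,\frac{\bar w_J(y)}{H_J(y)}\Big(\frac c{2\pi(b_J+y)}\Big)^{1/2}e^{-(y+b_J-cJ)^2/(2J)},\qquad\vartheta_J=\int_0^\infty\Upsilon_J(y)\,dy.$$
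The numbers $\vartheta_J$ depend only on $\mu$ and $J$. They are bounded, by \eqref{apriori} and $b_J-cJ=O(\log J)$. Fix a small $\delta>0$ and take $A\ge1$ from Lemma \ref{ballot}(2). By Lemma \ref{chord}, $A$ does not depend on $J$, and $\Pi_{x,y}(\psi)=(1+O(\delta))\,2xy\,p_i$ for $x,y\ge A$ and large $n$. For such $x,y$, formula \eqref{kernel} becomes
\begin{equation}\label{mainterm}
\cK_{iJ}(x,y)\bar w_J(y)=e^{O(\delta+1/J)}\,xe^{-cx}\,\Upsilon_J(y).
\end{equation}
We may integrate this over $y\ge A$, since Lemma \ref{kernelbound} provides an integrable bound. By the same lemma and \eqref{apriori}, the range $y<A$ contributes $O_A(J^{-3/2})xe^{-cx}$ to the integral of either side. Combining this with \eqref{error}, we get
$$\limsup_{x\to\infty}\,\sup_k\,\limsup_n\Big|\frac{\bar w_{N-k}(x)}{xe^{-cx}}-\vartheta_J\Big|\le O(\delta+J^{-1/2})+O_A(J^{-3/2}).$$
The ratio on the left does not depend on $J$. Letting $J\to\infty$ and then $\delta\to0$, we see that $(\vartheta_J)$ is a Cauchy sequence. Its limit $\vartheta$ satisfies
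\begin{equation}\label{tail}
\lim_{x\to\infty}\,\sup_k\,\limsup_n\Big|\frac{\bar w_{N-k}(x)}{xe^{-cx}}-\vartheta\Big|=0.
\end{equation}

\emph{Step 4: $\vartheta>0$.} For $\eta\in(0,1)$, set $\underline w_{J_0}=\eta\bar w_{J_0}$ and $\underline w_{j+1}=\cK_{j+1,j}\Psi(\underline w_j)/m$. By induction, $\underline w_j\le\bar w_j$ and $\underline w_j\le\eta\cK_{jJ_0}\bar w_{J_0}$. So \eqref{apriori} gives $\underline w_j(y)^2\lesssim\eta^2H_j(y)e^{-cy/2}$. Expand $\underline w_i$ as in \eqref{duhamel}, now without the terms $e_j$. For large $n$ we obtain
$$\bar w_i(x)\ge\underline w_i(x)\ge\eta\,\cK_{iJ_0}\bar w_{J_0}(x)-O(\eta^2)xe^{-cx}.$$
Integrating \eqref{mainterm} over $y\in[A,A+1]$ shows that $\cK_{iJ_0}\bar w_{J_0}(x)\gtrsim xe^{-cx}$ for $x\ge A$ and large $n$. A small $\eta$ gives $\vartheta>0$.

\emph{Step 5: conclusion.} Put $y_n=\lambda^{n/2}b_N+c^{-1}\log\vartheta$. Since $p_{N-k}\sim p_N$, we have $b_N-b_{N-k}\to kc$. Hence $U_k^n(z-kc)=\bar w_{N-k}(z+c^{-1}\log\vartheta+o(1))$. By \eqref{tail}, which holds with the local uniformity of Step 3, and Lemma \ref{limits}(2), $(y_n)$ is a $c$-centering. As $\sigma_n^2=\lambda^n\rho_N$, it has the stated form with $\theta_*=m\vartheta$.
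\end{proof}

\subsection{Bias towards the leaves}
For nonincreasing $u,v:\mathbb R\to[0,1]$, say that $u$ is \emph{steeper} than $v$, and write $u\rhd v$, if there are no $y<y'$ and $s$ with
$$u(y)<v(y+s)\quad\text{and}\quad u(y')>v(y'+s).$$
The function $u_0=\mathbf 1_{(-\infty,0]}$ is steeper than every $v$. The relation is preserved by translating either function, by pointwise limits, by applying $\Psi$ to both functions, and by raising $u$ to $1$ on $(-\infty,0]$.

\begin{lem}\label{steep}
Let $u\rhd v$.
\begin{enumerate}
\item[(1)] If $\varphi(y')-\varphi(y)\ge y'-y$ for all $y<y'$, then $u\circ\varphi\rhd v$.
\item[(2)] The relation is preserved by convolving both functions with the same Gaussian law.
\item[(3)] If $u=1$ on $(-\infty,0]$, then $y\mapsto\EE_{y_+}u(Y_1)$ is steeper than $\cG v$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $(y,y',s)$ violates $u\circ\varphi\rhd v$, then $(\varphi(y),\varphi(y'),y+s-\varphi(y))$ violates $u\rhd v$.

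(2) By scaling, take variance $1$. Let $f=u-v(\cdot+s)$. If $f$ has constant sign, so does $\cG f$. Otherwise there is $y_0$ with $f\ge0$ to its left and $f\le0$ to its right. Then
$$e^{t^2/2}\,\cG f(y_0+t)=\frac1{\sqrt{2\pi}}\int f(y_0+z)e^{tz-z^2/2}dz$$
is nonincreasing in $t$. So $\cG f$ cannot pass from negative to positive values.

(3) Let $Y^\delta$ be the diffusion on $\mathbb R$ with unit variance and drift $-1/(2\max(y,\delta))$. This drift is Lipschitz and nondecreasing. A step of the Euler scheme acts on $u$ by a Gaussian convolution followed by a composition as in (1). The scheme converges in law and $Y_1^\delta$ has a density, so $y\mapsto\EE_yu(Y_1^\delta)$ is steeper than $\cG v$.

Now let $\delta\to0$. The process $Y^\delta$ agrees with $Y$ until it hits $\delta$. Started from $\delta$, it is a copy of $\delta Y^1_{s/\delta^2}$, and $Y^1_s\to-\infty$ almost surely. So after reaching $(-\infty,\delta]$, with probability tending to $1$ it becomes and stays negative within a time $o(1)$. Hence $\EE_yu(Y_1^\delta)\to\EE_{y_+}u(Y_1)$.
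\end{proof}

\begin{prop}\label{third}
If $\lambda_n\le1$ and $\lambda_n\to1$, there is a $c$-centering with $y_n\sim c\sum_{i=0}^n\lambda_n^{i/2}$.
\end{prop}
\begin{proof}
Let $\hat w_j(y)=w_j(\lambda^{-(j-1)/2}y)$, and define $\hat u_j$ from $u_j$ in the same way. Then \eqref{rec} reads $\hat w_{j+1}(y)=\EE_y\hat u_j(\lambda^{-1/2}Y_1)$. Since $\lambda^{-1/2}\ge1$ and $\cG\Psi(\phi_c)$ is a translate of $\phi_c$, Lemma \ref{steep} and induction give $\hat w_j\rhd\phi_c$ for all $j$.

Let $\hat y_j=\hat y_j(\lambda)$ be the smallest solution of $\hat w_j(y)=\phi_c(0)$, and put $y_n=\hat y_{n+1}(\lambda_n)$. Considering a single vertex of generation $n$ gives $\hat w_{n+1}(y)\ge\PG(\mathcal S)e^{-y^2/(2\sigma_n^2)}$. As $\sigma_n\to\infty$ and $\phi_c(0)<\PG(\mathcal S)$, we get $y_n\to\infty$.

Take a limit $(U_k)$ as in Lemma \ref{limits}. Then $U_0\rhd\phi_c$ and $U_0(0)=\phi_c(0)$. On the other hand, $u_0\rhd\Psi(U_{k+1})$ implies $(\cG\Psi)^k\cG u_0\rhd U_0$. The function on the left is $z\mapsto\PP(\min_{|x|=k}S_x\le-z)$, so \eqref{aidekon} gives $\phi_c\rhd U_0$. If $U_0(z)\ne\phi_c(z)$ for some $z$, then for a suitable small $s$ the function $U_0-\phi_c(\cdot+s)$ has strictly opposite signs at $0$ and $z$. This contradicts one of the two relations. Hence $U_0=\phi_c$, and $(y_n)$ is a $c$-centering.

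By Lemma \ref{limits}(1), $U_1^n\to\phi_c(\cdot+c)$, and thus $\hat y_{n+1}-\lambda^{1/2}\hat y_n\to c$. The sequence $(\lambda_n)$ was arbitrary, so $\hat y_{j+1}-\lambda^{1/2}\hat y_j\to c$ as $j\to\infty$ and $\lambda\to1$ jointly, with $\lambda\le1$. For fixed $j$, $\hat y_j$ is bounded by \eqref{rec}. Summing the recursion gives the asymptotics of $y_n$.
\end{proof}

\section{From excursion time to real time}\label{real}
\begin{lem}\label{clock}
For a fixed tree, $\bar L(t)=\tau(t)/(2s_n)$ is a subordinator, and
$$\bar L(t)-t=\sum_{0\le|x|\le n}\omega_x^n\big(L^x(t)-L^{\px}(t)\big).$$
The terms are centered and orthogonal, and those of generation $k$ have total variance $O(t(\lambda/m)^k)$.
\end{lem}
\begin{proof}
An inverse local time is a subordinator, and the identity is a rearrangement of \eqref{Tt}. By Lemma \ref{local}, the differences $L^x(t)-L^{\px}(t)$ are centered and orthogonal, with variance $2t\lambda^{|x|}$. Apply Lemma \ref{trees}.
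\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{clock}, Doob's inequality, $\lambda^k\le\sigma_k^2$ and \eqref{alpha},
$$\sigma_n^{-4}\,\Ew\sup_{t\le2\sigma_n^2n\log m}|\bar L(t)-t|^2\lesssim n\sum_{k\le n}\alpha_km^{-k}\le\sum_{k\le n}(k+1)m^{-k}\lambda^{-\frac{n-k}2}\to0.$$
The result follows from \eqref{Tt} and Proposition \ref{gumbel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)--(4)]
Take the $\beta$-centering of Proposition \ref{first}, \ref{second} or \ref{third}, and let $t_n=y_n^2/2$. Every subsequence has a further subsequence along which Proposition \ref{quenched} holds almost surely for all $k$. Work along it with a fixed tree. Then $(t_n^{cov}-t_n)/y_n$ is tight. By Lemma \ref{clock} and Doob's inequality, the oscillation of $\bar L(t)-t$ on $|t-t_n|\le Cy_n$ is $O(\sqrt{y_n})$ in $L^2$. So \eqref{Tt} gives, in $\Pw$-probability,
$$\frac1{y_n}\Big(\frac{T_n^{cov}}{2s_n}-t_n\Big)=\frac{t_n^{cov}-t_n}{y_n}+\frac{\bar L(t_n)-t_n}{y_n}+o(1).$$
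The first term on the right is $\sqrt{2t_n^{cov}}-y_n+o(1)$. In the second, the generations from $k$ on contribute a variance $O(m^{-k/2})$, and the earlier ones contribute
$$\sum_{0\le|x|<k}\omega_x\big(Y^x(t_n)-Y^{\px}(t_n)\big)+o(1).$$
Apply Proposition \ref{quenched} and let $k\to\infty$. This gives
$$\beta\Big(\sqrt{T_n^{cov}/s_n}-y_n\Big)\Rightarrow G+\log M_\beta+\beta\xi=\Xi_\beta,$$
which is (4). In cases (2) and (3) we have $y_n/\sigma_n^2\to\beta$, so squaring gives
$$\frac{T_n^{cov}}{2s_n\sigma_n^2}-\frac{y_n^2}{2\sigma_n^2}\Rightarrow\Xi_\beta.$$
It remains to insert the values of $y_n$.
\end{proof}

In case (5) a single excursion is not negligible, so \eqref{Tt} is too crude. Fix the tree, let $\lambda$ range over a compact subset of $(0,1)$, and let $T_{k,n}$ be the time at which $X_n$ has covered $\T_k$.

\begin{lem}\label{deep}
The variables $t_n^{cov}$ are tight. For each vertex $w\neq\ro$, we have $\ell^w(T_n^{cov})-\ell^w(T_{k,n})\to0$ in $\Pw$-probability as $k\to\infty$. Both statements are uniform in $\lambda$ and $n\ge k$.
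\end{lem}
\begin{proof}
For $u>0$ put $\tilde Y^x=\sqrt{2\ell^x(\tau^w(u))}$. By Lemma \ref{local}, from generation $|w|$ on this field has the same transitions as $(Y^x)$. For $|x|>|w|$ let $D_x=\lambda^{-|x|/2}(\tilde Y^{\px}-\tilde Y^x)_+$. By \eqref{chernoff}, the conditional mean of $e^{D_x}$ given the earlier generations is bounded. Since $Z_l\lesssim m^l$, a union bound gives a constant $K$ such that, with probability $1-O(e^{-k})$,
\begin{equation}\label{good}
\sum_{y\preceq x,\ |y|>|w|}D_y\le K\max(|x|,k)\qquad\text{for all }x\in\T_n.
\end{equation}
The same holds for $w=\ro$, where it implies $\min_x\tilde Y^x\ge\sqrt{2u}-O(k)$. This proves tightness.

Now let $k\ge2|w|$, and suppose that \eqref{good} holds and $T_{k,n}\le\tau^w(u)<T_n^{cov}$. Then $\tilde Y$ is positive on $\T_k$, and $\tilde Y^x=0$ for some $|x|>k$. Writing $x_l$ for the ancestor of $x$ in generation $l$, we get from \eqref{good}
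$$\sum_{l=|w|}^{k-1}\lambda^{-l/2}\tilde Y^{x_l}\le\sum_{l=|w|}^{k-1}\ \sum_{j=l+1}^{|x|}\lambda^{(j-l)/2}D_{x_j}\lesssim k.$$
So, for some constant $K'$, at least $k/4$ generations $l\in[|w|,k)$ contain a vertex that has a child and satisfies $\tilde Y\le K'\lambda^{l/2}$. Each time this occurs, the next generation contains a zero with conditional probability at least $e^{-K'^2/(2\lambda)}$. Therefore, uniformly in $u$,
$$\Pw\big(T_{k,n}\le\tau^w(u)<T_n^{cov}\big)\le O(e^{-k})+\big(1-e^{-K'^2/(2\lambda)}\big)^{k/4}.$$
The variables $\ell^w(T_n^{cov})\le L^w(t_n^{cov})$ are tight. Applying the last bound to a fine finite grid of values $u$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(5)]
Let $|w|=j$ and $x\in\T^w\cap\T_n$. By Lemma \ref{local}, $\Gamma(u)=\ell^x(\tau^w(u))$ is a subordinator with mean $u$ and variance $O(\lambda^ju)$, and it is independent of $L^w(t)$. Also $\Gamma(\ell^w(r)-)\le\ell^x(r)\le\Gamma(\ell^w(r))$. Doob's inequality gives
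$$\Ew\sup_{r\le\tau(t)}|\ell^x(r)-\ell^w(r)|^2\lesssim t\lambda^j.$$
We have $T_n^{cov}=\sum_x\pi(x)\ell^x(T_n^{cov})$, and the generations before $j$ carry a vanishing fraction of $\pi$. So Lemmas \ref{trees} and \ref{deep} give, for every $\eta>0$,
$$\lim_{j\to\infty}\limsup_{k\to\infty}\limsup_{n\to\infty}\Pw\Big(\Big|\frac{T_n^{cov}}{2s_n}-\sum_{|w|=j}\omega_w\,\ell^w(T_{k,n})\Big|>\eta\Big)=0.$$
The vector $(\ell^w(T_{k,n}))_{|w|=j}$ has the law of the local times of the $\lambda_n$-biased walk on the finite tree $\T_k$ at its cover time. This law converges as $\lambda_n\to\lambda_\infty$. Hence the laws of $T_n^{cov}/(2s_n)$ form a Cauchy sequence for the Prokhorov distance. The limit $\Theta$ is the limit in law, as $k\to\infty$ and then $j\to\infty$, of $\sum_{|w|=j}\omega_w\ell^w(T_k^{cov})$ for the $\lambda_\infty$-biased walk on $\T_k$.

Finally, choose distinct vertices $w,w'$ in the same generation with $\omega_w>0$. For any $R$, the event $\{L^{w'}(1)=0,\ L^w(1)\ge R\}$ has probability bounded below uniformly in $n$. On this event,
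$$\frac{T_n^{cov}}{2s_n}\ge\sum_{x\in\T^w\cap\T_n}\frac{\pi(x)}{2s_n}L^x(1).$$
Given the local times in generation $|w|$, the sum has mean $\omega_w^nL^w(1)$ and variance $O(L^w(1))$. For large $R$, it therefore exceeds $\omega_wR/2$ with conditional probability at least $1/2$. Thus $\Theta$ has unbounded support.
\end{proof}

\end{document}
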